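\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[The maximal number of vanishing thetanulls]{The maximal number of vanishing thetanulls in genus at most fourteen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a smooth complex projective curve of genus $g$. A vanishing thetanull on it is an even
theta-characteristic having a non-zero section. A hyperelliptic curve carries exactly
$2^{g-1}(2^g+1) - \binom{2g+1}{g}$ of them, and no curve is expected to carry more. We prove that a
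non-hyperelliptic curve carries strictly fewer if $g \leq 14$. The same holds in every genus if the curve is a
cover of $\PP^1$ of degree $3$, $5$ or $7$, or a simply branched cover of degree at most $8$. We also find the
asymptotic number of vanishing thetanulls on double covers of curves of a fixed genus. For arbitrary curves of
genus $g \geq 15$ the question is left open.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper $C$ is a compact Riemann surface of genus $g \geq 2$, with canonical bundle $K$ and Jacobian
$JC$. Among the $4^g$ theta-characteristics of $C$, the $2^{g-1}(2^g-1)$ odd ones always have a non-zero section.
An even theta-characteristic with a non-zero section is called a {\em vanishing thetanull}, and we write $v(C)$
for the number of these. This number is zero for a general curve, whereas for a hyperelliptic curve it
equals (see \cite{M})
$$ h_g = 2^{g-1}(2^g+1) - \binom{2g+1}{g}. $$

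\bigskip

We are concerned with the largest value that $v(C)$ can take. Pareschi and Salvati Manni (\cite{PS} section 4.5)
suggest that hyperelliptic Jacobians have the largest number of $2$-torsion points on an irreducible theta divisor.
For curves this predicts the inequality
\begin{equation} \label{guess}
v(C) \leq h_g .
\end{equation}
The companion problem of bounding $v(C)$ for non-hyperelliptic curves was raised by Beauville (\cite{B} section 5).
Our bounds are expressed through the numbers
$$ \beta(g,d) = 4^{g-2} \, \frac{dg}{g+d-1} - 2^{g-3}(2^g-1). $$
We call a morphism $C \ra \PP^1$ of degree $d$ {\em simple} if each of its fibers has at least $d-1$ points.

\bigskip

We obtain three theorems.

\bigskip
\noindent
{\bf Theorem I.}
Every non-hyperelliptic curve $C$ of genus $g$ satisfies
$$ v(C) \leq \beta \left( g, \left\lfloor \tfrac{g+3}{2} \right\rfloor \right). $$
For $g \leq 14$ this bound is smaller than $h_g$. Thus \eqref{guess} holds for all curves of genus at most $14$,
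with equality exactly for the hyperelliptic ones.

\bigskip
\noindent
{\bf Theorem II.}
Let $f : C \ra \PP^1$ be a morphism of degree $d \geq 3$, and suppose that $d$ is prime or that $f$ is simple. Then
$$ v(C) \leq \beta(g,d). $$
If in addition $d \leq 8$ and $C$ is not hyperelliptic, then $v(C) < h_g$, whatever the genus.

\bigskip
\noindent
{\bf Theorem III.}
Let $\sigma$ be an involution of $C$ with $r > 0$ fixed points and with quotient of genus $b \geq 1$. The number of
vanishing thetanulls of $C$ which are not $\sigma$-invariant is at most
$$ \frac{b-1}{4r} \left( 4^g - 4^{g-b} \right). $$

\bigskip

To our knowledge \eqref{guess} had been established only for $g \leq 5$. A non-hyperelliptic curve of genus $3$, $4$, $5$
has at most $0$, $1$, $10$ vanishing thetanulls respectively; see \cite{B} section 5, where it is pointed out that very
little is known from genus $6$ on. In higher genus the available estimates were those valid for all principally
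polarized abelian varieties, due successively to Marcucci and Pirola \cite{MP}, to Auffarth, Pirola and Salvati Manni
\cite{APS}, and to Pareschi and Salvati Manni \cite{PS}. The last one says that at least $3^g$ theta-characteristics
have no section. In genus $14$ this gives $4\,782\,969$ of them, while Theorem I gives the optimal number
$\binom{29}{14} = 77\,558\,760$. We do not prove \eqref{guess} for all curves of genus $g \geq 15$; section 4.1 shows
where the argument stops.

\bigskip

The proofs take place on the surface parametrizing the square roots of the line bundles $K(p-q)$, for $p, q \in C$.
The effective square roots form a divisor on this surface, and each vanishing thetanull contributes to it a component
of multiplicity at least $4$. We intersect this divisor with the curve of pairs $(p,q)$ lying in a fiber of a pencil.
That curve was used by Kouvidakis \cite{K} to study divisors on symmetric products, and by Lazarsfeld \cite{L} to bound
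the Seshadri constant of $JC$ by the ratio $dg/(g+d-1)$ occurring in $\beta(g,d)$. Torsion points on a theta divisor
were estimated by means of a Seshadri constant by Pareschi \cite{P}, in the case of abelian surfaces. The main
difficulty is that the intersection can fail to be proper, as it does for hyperelliptic curves.

\bigskip

Beauville \cite{B} described the $\sigma$-invariant theta-characteristics and obtained in this way a lower bound for
$v(C)$ on a double cover. Theorem III shows that his bound is asymptotically exact for every such cover.

\bigskip
\noindent
{\bf Corollary.}
Fix $b \geq 1$. If $C$ is a double cover of a curve of genus $b$, then
$$ v(C) = 2^{2g-2b-1} \left( 1 + O(g^{-1/2}) \right) \qquad \text{as } g \ra \infty, $$
where the implied constant depends only on $b$.

\bigskip

Section 2 sets up the surface of square roots and collects what we need about curves on $C \times C$ and about double
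covers. The theorems and the corollary are proved in section 3.

\section{Square roots of $K(p-q)$ and curves on $C \times C$}

This section contains the geometric preparations. We write $\theta(C)$ for the set of theta-characteristics,
$\Theta \subset \Pic^{g-1}(C)$ for the divisor of effective line bundles, $\theta$ for the numerical class of the
principal polarization of $JC$, and $\equiv$ for numerical equivalence.

\subsection{Points of order two}

The next lemma is classical. We include the short argument.

\begin{lem} \label{twotorsion}
Let $(A,\Xi)$ be a principally polarized abelian variety. An effective divisor numerically equivalent to $\Xi$ or to
$2\Xi$ contains no translate of $A[2]$.
\end{lem}

\begin{proof}
After a translation it suffices to show that such a divisor does not contain $A[2]$. Choose a translate $\Xi'$ of $\Xi$
disjoint from $A[2]$ and put $M = [2]^* \cO_A(\Xi')$. The space $H^0(A,M)$ has a basis of sections with divisors
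$[2]^*(\Xi' + a)$, $a \in A[2]$. These sections are eigenvectors for the action of $A[2]$, with pairwise distinct
characters, and none of them vanishes at the origin. By linear independence of characters, no non-zero section of $M$
vanishes on $A[2]$.

If $E$ is a divisor as in the statement, then $M(-E)$ is ample and therefore has a non-zero section. So $E$ is contained
in a member of $|M|$, and it cannot contain $A[2]$.
\end{proof}

\subsection{The curve attached to a pencil}

Let $\Delta \subset C \times C$ be the diagonal and let $F$ be the class of $\{p\} \times C + C \times \{p\}$. The class
$F$ is nef, and $F^2 = F \cdot \Delta = 2$, $\Delta^2 = 2-2g$. For the difference map $\delta : C \times C \ra JC$,
$\delta(p,q) = \cO_C(p-q)$, one has the standard formula
$$ \delta^* \theta \equiv (g-1) F + \Delta . $$
We put $N_d = dF - \Delta$. Then
\begin{equation} \label{numbers}
\delta^*\theta \cdot N_d = 2dg \qquad \text{and} \qquad \Delta \cdot N_d = 2(g+d-1).
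\end{equation}

\bigskip

Let $f : C \ra \PP^1$ be a morphism of degree $k$. The pull-back of the diagonal of $\PP^1 \times \PP^1$ is
$\Delta + Y_f$, where $Y_f$ is a reduced curve not containing $\Delta$, and $Y_f \equiv N_k$. We shall use two facts.

\begin{enumerate}
\item[(a)] The irreducible components $Y$ of $Y_f$ correspond to the orbits of the monodromy group of $f$ on ordered
pairs of distinct points of a general fiber. The two projections $Y \ra C$ have the same degree $a$, so that
$Y \cdot N_d = 2ad - Y \cdot \Delta$.
\item[(b)] Let $p$ be a point of ramification index $\ell$. In a suitable coordinate $f(z) = z^\ell$, and $Y_f$
consists near $(p,p)$ of the $\ell - 1$ branches $z' = \zeta z$ with $\zeta^\ell = 1$, $\zeta \neq 1$, all transversal to
$\Delta$. Let $\tau$ be the local monodromy at $f(p)$ and let $x$ be an element of the cycle of $\tau$ corresponding
to $p$. Then the contribution of $p$ to $Y \cdot \Delta$ is the number of $i \in \{1, \ldots, \ell-1\}$ such that
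$(x, \tau^i x) \in Y$.
\end{enumerate}

\begin{prop} \label{nef}
Let $d = \lfloor \frac{g+3}{2} \rfloor$. Either $N_d$ is nef, or $C$ has an involution with more than $2d$ fixed points.
\end{prop}

\begin{proof}
By the existence theorem of Brill--Noether theory (\cite{ACGH} Chapter V) there is a morphism $f : C \ra \PP^1$ of degree
$k \leq d$. Suppose that $N_d \equiv Y_f + (d-k)F$ is not nef. Then it is negative on some component $Y$ of $Y_f$, and
with the notation of (a)
$$ Y \cdot \Delta > 2ad \geq a(g+2). $$
Every component of $Y_f$ meets $\Delta$ non-negatively, and
\begin{equation} \label{total}
Y_f \cdot \Delta = 2g-2+2k \leq 3g+1 .
\end{equation}
Therefore $a \leq 2$.

\bigskip

If $a = 1$, then $Y$ is the graph of an automorphism of some order $n \geq 2$, which has $Y \cdot \Delta > 2d \geq g+2$
fixed points. By the Riemann--Hurwitz formula an automorphism of order $n$ has at most $2 + 2g/(n-1)$ fixed points.
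Hence $n = 2$, as required.

\bigskip

It remains to exclude $a = 2$, in which case $Y \cdot \Delta \geq 2g+5$. The image of $Y$ under the exchange of the two
factors is a component of $Y_f$ with the same intersection number with $\Delta$, so by \eqref{total} it equals $Y$.
Thus $Y$ defines on a general fiber of $f$ a graph in which each vertex has exactly two neighbours. This graph is a
disjoint union of polygons, which the monodromy permutes transitively. Let $e \geq 3$ be their number of vertices.
Then $f$ factors through a morphism $\varphi : C \ra C_0$ of degree $e$ whose general fibers are these polygons, and
$Y$ is a component of $C \times_{C_0} C$.

The local description (b) applies to $\varphi$ and gives $Y \cdot \Delta \leq R$, where $R$ is the degree of the
ramification divisor of $\varphi$. Since $Y \cdot \Delta \geq 2g+5$, this forces
$$ C_0 = \PP^1, \qquad e \geq 4, \qquad R = 2g-2+2e \leq 3g+1 . $$
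The monodromy group of $\varphi$ preserves the polygon and, as $Y$ is irreducible, it is transitive on the $2e$ oriented
edges. So it is the full dihedral group of order $2e$. By (b), the only branch points of $\varphi$ which contribute to
$Y \cdot \Delta$ are those of the following table, where the last two columns give their contributions.
$$
\begin{array}{l|c|c}
\text{local monodromy} & Y \cdot \Delta & R \\ \hline
\text{rotation of order } e & 2 & e-1 \\
\text{reflection, } e \text{ odd} & 1 & (e-1)/2 \\
\text{reflection fixing no vertex, } e \text{ even} & 2 & e/2
\end{array}
$$
For $e \geq 5$ we get $Y \cdot \Delta \leq \frac{2}{3} R < 2g+5$, a contradiction.

Let $e = 4$. The antipodal map of the square commutes with the monodromy and so defines an involution of $C$, whose
graph is the other component of $Y_\varphi$. Its number of fixed points is even and equals
$2g+6 - Y \cdot \Delta \leq 1$, so it is zero. Hence no cycle of a local monodromy contains two antipodal vertices.
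The only non-trivial elements of the dihedral group with this property are the two reflections fixing no vertex, and
they generate a group of order $4$. This is impossible, because the monodromy group of a cover of $\PP^1$ is generated by
the local monodromies.
\end{proof}

\subsection{The surface of square roots}

We define
$$ S = \{ (p,q,L) \in C \times C \times \Pic^{g-1}(C) \ | \ L^2 \cong K(p-q) \}, $$
with projections $\rho : S \ra C \times C$ and $\lambda : S \ra \Pic^{g-1}(C)$. The choice of a theta-characteristic
identifies $\rho$ with the pull-back under $\delta$ of the multiplication by $2$ on $JC$. So $\rho$ is an \'etale Galois
cover with group $JC[2] = H_1(C,\ZZ/2)$, and $S$ is connected because $\delta$ is surjective on $H_1$. The inverse image
of the diagonal is the disjoint union of the curves
$$ \Delta_\kappa = \{ (p,p,\kappa) \ | \ p \in C \}, \qquad \kappa \in \theta(C). $$
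By Lemma \ref{twotorsion} the divisor $\Theta$ does not contain $\lambda(S)$. Hence $D = \lambda^* \Theta$ is an effective
divisor on $S$. From $[2]^* \theta \equiv 4 \theta$ we obtain
\begin{equation} \label{classD}
4D \equiv \rho^* \delta^* \theta .
\end{equation}

We attach to $\kappa \in \theta(C)$ the weight $w(\kappa) = 0$ if $h^0(\kappa) = 0$, the weight $w(\kappa) = 1$ if $\kappa$
is odd, and the weight $w(\kappa) = 4$ if $\kappa$ is a vanishing thetanull.

\begin{lem} \label{mult}
The divisor $D' = D - \sum_{\kappa} w(\kappa) \Delta_\kappa$ is effective.
\end{lem}

\begin{proof}
We must show that $D$ has multiplicity at least $w(\kappa)$ along $\Delta_\kappa$. Since
$\lambda(\Delta_\kappa) = \{ \kappa \}$, this is clear unless $\kappa$ is a vanishing thetanull. In that case let
$\vartheta$ be the theta function on $\CC^g$ with characteristic $\kappa$, whose divisor corresponds to
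$\{ \xi \in JC \ | \ h^0(\kappa \otimes \xi) > 0 \}$. It is even and vanishes at $0$, so
$$ \vartheta(z) = Q(z) + (\text{terms of degree} \geq 4), $$
where $Q$ is a quadratic form, possibly zero. Let $s$ and $t$ be the values of a local coordinate of $C$ at two nearby
points $p$ and $q$, and let $u(s,t) \in \CC^g$ be the vector of abelian integrals from $q$ to $p$. It is divisible
by $s-t$, and $\vartheta(u/2)$ is a local equation of $D$ near $\Delta_\kappa$.

As $h^0(\kappa) \geq 2$, the line bundle $\kappa(p-q)$ is effective for all $p$ and $q$, so $\vartheta(u)$ vanishes
identically. Hence $Q(u)$ is divisible by $(s-t)^4$. The same is then true of $Q(u/2) = Q(u)/4$, and therefore of
$\vartheta(u/2)$.
\end{proof}

\begin{prop} \label{bound}
Let $d \geq 1$. If $D' \cdot \rho^* N_d \geq 0$, and in particular if $N_d$ is nef, then $v(C) \leq \beta(g,d)$.
\end{prop}

\begin{proof}
The sum of all the weights is $m = 2^{g-1}(2^g-1) + 4v(C)$. By \eqref{classD} we have
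$\rho_* D' \equiv 4^{g-1} \delta^* \theta - m \Delta$. So \eqref{numbers} gives
$$ D' \cdot \rho^* N_d = 4^{g-1} \cdot 2dg - 2m(g+d-1) = 8(g+d-1) \left( \beta(g,d) - v(C) \right). $$
If $N_d$ is nef, the left-hand side is non-negative by Lemma \ref{mult}.
\end{proof}

When $N_d$ is not nef we need to know which curves lie in $D$. Let $Y \subset C \times C$ be an irreducible curve,
$\widetilde{Y}$ its normalization and $p_1, p_2 : \widetilde{Y} \ra C$ the two projections. The monodromy group of the
pull-back of $\rho$ to $\widetilde{Y}$ is
\begin{equation} \label{monodromy}
H_Y = \mathrm{im} \left( p_{1*} - p_{2*} : H_1(\widetilde{Y}, \ZZ/2) \lra H_1(C, \ZZ/2) \right).
\end{equation}
Equivalently, $H_Y \subset JC[2]$ is the stabilizer of each connected component of this pull-back.

\begin{lem} \label{criterion}
Suppose that $p_1^* \eta \not\cong p_2^* \eta$ for every non-trivial $\eta \in JC[2]$. Then $\rho^{-1}(Y)$ is irreducible
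and is not contained in $D$.
\end{lem}

\begin{proof}
The hypothesis says that the transpose of the map in \eqref{monodromy} is injective. So $H_Y = JC[2]$ and
$\rho^{-1}(Y)$ is irreducible. The image under $\lambda$ of a fiber of $\rho$ is a translate of $JC[2]$, which by
Lemma \ref{twotorsion} does not lie in $\Theta$.
\end{proof}

\subsection{Theta-characteristics on a double cover}

Let $\sigma$ be an involution of $C$ with $r > 0$ fixed points, and let $\pi : C \ra B$ be the quotient map. We assume
that $B$ has genus $b \geq 1$. Then $r = 2g+2-4b$. We shall need two known results.

\begin{prop}[\cite{B} Propositions 2 and 3] \label{beauville}
With this notation:
\begin{enumerate}
\item[(i)] There are $4^{g-b}$ invariant theta-characteristics, and $2^{g-1}(2^{g-2b}+1)$ of them are even.
\item[(ii)] At least $2^{g-1}(2^{g-2b}+1) - 2^{2b-1} \binom{r}{r/2}$ of them are vanishing thetanulls.
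\item[(iii)] Write $K = \pi^* T$ with $T \in \Pic(B)$. The invariant theta-characteristics are the line bundles
$\kappa = \pi^* M (E)$, where $E$ is a set of fixed points of $\sigma$ and $M^2 \cong T(-\pi_* E)$. Each of them comes
from exactly two pairs $(M,E)$, and $h^0(\kappa) = h^0(M) + h^1(M)$.
\end{enumerate}
\end{prop}

\begin{prop}[\cite{R} section 1; see \cite{A} for $b=1$] \label{raynaud}
Let $V$ be a semi-stable vector bundle of rank $2$ on $B$ with $\chi(V) = 0$. The set of $\alpha \in JB$ such that
$H^0(B, V \otimes \alpha) \neq 0$ is the support of an effective divisor, which is numerically equivalent to twice the
principal polarization.
\end{prop}

\begin{lem} \label{noninvariant}
If $\kappa \in \theta(C)$ is not $\sigma$-invariant, there exists $\alpha \in JB[2]$ with
$h^0(\kappa \otimes \pi^* \alpha) = 0$.
\end{lem}

\begin{proof}
The bundle $V = \pi_* \kappa$ has rank $2$ and $\chi(V) = 0$, so its slope is $b-1$. Suppose that it has a line
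subbundle $M$ of degree at least $b$. By adjunction we get a non-zero section $s$ of $\kappa \otimes \pi^* M^{-1}$. The
$\sigma$-invariant part of $H^0(C, K \otimes \pi^* M^{-2})$ is $H^0(B, K_B \otimes M^{-2})$, which is zero for degree
reasons. So $s^2$ is anti-invariant, the divisor of $s$ is $\sigma$-invariant, and so is
$\kappa = \pi^* M (\mathrm{div}\, s)$, contrary to our assumption.

Hence $V$ is semi-stable. As $H^0(B, V \otimes \alpha) = H^0(C, \kappa \otimes \pi^* \alpha)$, the lemma follows from
Proposition \ref{raynaud} and from Lemma \ref{twotorsion} applied to $JB$.
\end{proof}

\section{Proofs of the main results}

We treat the statements in the order of the introduction. The proof of Theorem I uses Theorem III, whose proof in
section 3.3 depends only on section 2.

\subsection{Theorem I}

Let $C$ be non-hyperelliptic and put $d = \lfloor \frac{g+3}{2} \rfloor$. We begin by listing the values of the bound.
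$$
\begin{array}{r|r|r|r}
g & d & \lfloor \beta(g,d) \rfloor & h_g \\ \hline
3 & 3 & 0 & 1 \\
4 & 3 & 2 & 10 \\
5 & 4 & 36 & 66 \\
6 & 4 & 178 & 364 \\
7 & 5 & 1\,226 & 1\,821 \\
8 & 5 & 5\,493 & 8\,586
\end{array}
\qquad \quad
\begin{array}{r|r|r|r}
g & d & \lfloor \beta(g,d) \rfloor & h_g \\ \hline
9 & 6 & 30\,491 & 38\,950 \\
10 & 6 & 131\,200 & 172\,084 \\
11 & 7 & 663\,326 & 746\,098 \\
12 & 7 & 2\,796\,714 & 3\,190\,356 \\
13 & 8 & 13\,422\,796 & 13\,500\,228 \\
14 & 8 & 55\,926\,101 & 56\,667\,160
\end{array}
$$
In view of this table it suffices to prove that $v(C) \leq \beta(g,d)$. If $N_d$ is nef, this is
Proposition \ref{bound}.

\bigskip

Otherwise Proposition \ref{nef} provides an involution with $r > 2d \geq g+2$ fixed points. Its quotient has genus
$b \geq 1$, since $C$ is not hyperelliptic. From $r = 2g+2-4b$ we get $g > 4b$, hence $r \geq 4b+4$. Theorem III and
Proposition \ref{beauville} (i) give
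\begin{equation} \label{double}
v(C) \leq 2^{g-1}(2^{g-2b}+1) + \frac{b-1}{4r} \left( 4^g - 4^{g-b} \right).
\end{equation}
Distinguishing the cases $b = 1$ and $b \geq 2$, we deduce
$$ v(C) \leq 2^{g-1} + 4^g \left( \frac{1}{2 \cdot 4^b} + \frac{b-1}{16(b+1)} \right) \leq 2^{g-1} + \frac{4^g}{8} . $$
The ratio $dg/(g+d-1)$ increases with $d$ and with $g$. For $g \geq 11$ it is therefore at least $77/17 > 9/2$, so that
$$ \beta(g,d) > \frac{5}{32} \, 4^g > 2^{g-1} + \frac{4^g}{8} . $$
This settles the case $g \geq 11$.

\bigskip

For $g \leq 10$ the inequality $r > 2d$ leaves two possibilities. The first is $(g,b,r) = (10,2,14)$, where
\eqref{double} gives $v(C) \leq 50\,834$. The second is $b = 1$ and $6 \leq g \leq 10$. Here all vanishing thetanulls are
invariant by Theorem III, and we apply Proposition \ref{beauville} (iii). For each set $E$ of $g-1$ among the $2g-2$
fixed points there are four choices for $M$, all of degree $0$. At least three of them are non-trivial and give
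$h^0(\kappa) = 0$. Therefore
$$ v(C) \leq 2^{g-1}(2^{g-2}+1) - \frac{3}{2} \binom{2g-2}{g-1}. $$
For $g = 6, \ldots, 10$ the right-hand side equals $166$, $726$, $3\,172$, $13\,719$, $58\,654$. In all these cases we are
below the value of $\beta(g,d)$ in the table, and Theorem I is proved.

\subsection{Theorem II}

We first check that every component $Y$ of $Y_f$ satisfies the hypothesis of Lemma \ref{criterion}. Let $\eta \in JC[2]$
be such that $p_1^* \eta \cong p_2^* \eta$. We view $\eta$ as a local system of rank one with monodromy in $\{ \pm 1 \}$.

\bigskip

Let $U \subset \PP^1$ be the complement of the branch points of $f$, and fix a base point of $U$ with fiber
$\{ x_1, \ldots, x_d \}$. The stalk of $f_* \eta$ at this point has a basis $e_1, \ldots, e_d$, with $e_i \in \eta_{x_i}$
well defined up to sign. The monodromy group $G$ of $f_* \eta$ over $U$ consists of signed permutation matrices and
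permutes the lines $\CC e_i$ transitively. The isomorphism $p_2^* \eta \cong p_1^* \eta$ induces an endomorphism of the
local system $f_* \eta$ over $U$, that is, a matrix $A = (a_{ij})$ commuting with $G$. We have $a_{ij} = \pm 1$ if
$(x_i,x_j) \in Y$ and $a_{ij} = 0$ otherwise. In particular $A$ is non-zero and its diagonal entries are zero.

\begin{lem} \label{line}
For a suitable choice of the signs of the $e_i$, the line spanned by $e_1 + \cdots + e_d$ is an eigenspace of $A$. It is
therefore preserved by $G$.
\end{lem}

\begin{proof}
Suppose that $f$ is simple. Since $\eta$ is a local system on the whole of $C$, each local monodromy exchanges some
$e_i$ with $\pm e_j$ and fixes the other basis vectors. These elements generate $G$, so the corresponding pairs
$\{i,j\}$ are the edges of a connected graph on $\{1, \ldots, d\}$. Changing signs along a spanning tree, we may assume
that $G$ contains all permutation matrices. Then all off-diagonal entries of $A$ are equal to the same number
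$c = \pm 1$. The eigenvalue of $A$ on $e_1 + \cdots + e_d$ is $c(d-1)$, and the remaining eigenvalues are equal to $-c$.

Suppose that $d$ is an odd prime. By transitivity $d$ divides the order of $G$, so $G$ has an element of order $d$.
After renumbering and changing signs, this element is the cyclic permutation $e_i \mapsto e_{i+1}$. Hence $A$ is a
circulant matrix. Its eigenvalues are the numbers $P(\zeta)$ with $\zeta^d = 1$, where
$P(t) = c_1 t + \cdots + c_{d-1} t^{d-1}$ is a non-zero polynomial with integer coefficients, and $P(1)$ is the
eigenvalue on $e_1 + \cdots + e_d$. If $P(\zeta) = P(1)$ for some $\zeta \neq 1$, then
$P(t) - P(1) = c \, (1 + t + \cdots + t^{d-1})$ for a constant $c$, by irreducibility of the cyclotomic polynomial.
Setting $t = 1$ gives $c = 0$. So $P$ is constant, hence zero, which is absurd.
\end{proof}

The line of Lemma \ref{line} defines a local system $\chi \subset f_* \eta$ of rank one on $U$, with monodromy in
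$\{ \pm 1 \}$, and $f^* \chi \cong \eta$ on $f^{-1}(U)$. Under either of our hypotheses every fiber of $f$ contains a
point of odd ramification index. As $\eta$ extends across this point, $\chi$ has trivial monodromy around every branch
point. So $\chi$ is trivial, and then so is $\eta$.

\bigskip

By Lemma \ref{criterion} no component of $\rho^{-1}(Y_f)$ lies in $D$, hence none lies in $D'$. Therefore
$D' \cdot \rho^* N_d = D' \cdot \rho^* Y_f \geq 0$, and Proposition \ref{bound} gives $v(C) \leq \beta(g,d)$.

\bigskip

We turn to the last assertion. For $g \leq 14$ it is contained in Theorem I. Since $\beta(g,d) \leq \beta(g,8)$ for
$d \leq 8$, it is enough to show that $\beta(g,8) < h_g$ for all $g \geq 13$. We have
$$ h_g - \beta(g,8) = 3 \cdot 2^{g-3} + 4^g \, \frac{g+35}{g+7} \left( \frac{1}{8} - \gamma_g \right),
\quad \text{where} \quad \gamma_g = \frac{g+7}{g+35} \, \frac{1}{4^g} \binom{2g+1}{g}. $$
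The sequence $\gamma_g$ decreases, because the inequality
$$ \frac{\gamma_{g+1}}{\gamma_g} = \frac{(2g+3)(g+8)(g+35)}{(2g+4)(g+7)(g+36)} < 1 $$
is equivalent to $g^2 - 13g + 168 > 0$. As $\gamma_{13} = 0.1245\ldots < \frac{1}{8}$, Theorem II follows.

\subsection{Theorem III}

Let $Y = \{ (p, \sigma p) \ | \ p \in C \}$ be the graph of $\sigma$. It meets $\Delta$ transversally at the $r$ fixed
points, so that $\delta^* \theta \cdot Y = 2g-2+r$.

\bigskip

For a point $(p, \sigma p, L)$ of the smooth curve $\rho^{-1}(Y)$, the line bundle $L \otimes \sigma^* L$ is a square root
of $K^2$. It is therefore constant on each component. Let $Z$ be the union of the components on which
$L \otimes \sigma^* L \not\cong K$. If $x$ is a fixed point of $\sigma$, the fiber of $Z$ over $(x,x)$ consists of the
points $(x,x,\kappa)$ with $\sigma^* \kappa \not\cong \kappa$. So $Z \cdot \Delta_\kappa$ equals $0$ if $\kappa$ is
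invariant and $r$ otherwise. By Proposition \ref{beauville} (i) there are $n = 4^g - 4^{g-b}$ non-invariant
theta-characteristics, and exactly $n/2$ of them are odd. In particular $Z$ has degree $n$ over $Y$.

\bigskip

We claim that no component of $Z$ lies in $D$. On $H_1(C,\ZZ/2)$ we have $1 - \sigma_* = 1 + \sigma_* = \pi^* \pi_*$, and
$\pi_*$ is surjective because the double cover $\pi$ is ramified. So the group \eqref{monodromy} is $H_Y = \pi^* JB[2]$.
A component of $Z$ passes through a point $(x,x,\kappa)$ with $\kappa$ non-invariant, hence through all the points
$(x,x,\kappa \otimes \pi^* \alpha)$ with $\alpha \in JB[2]$. By Lemma \ref{noninvariant} one of them lies outside $D$,
which proves the claim.

\bigskip

Let $v'$ be the number of non-invariant vanishing thetanulls. The claim, Lemma \ref{mult} and \eqref{classD} give
$$ 0 \leq D' \cdot Z = \frac{n}{4} (2g-2+r) - r \left( \frac{n}{2} + 4v' \right) = n(b-1) - 4rv', $$
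where we used $2g-2-r = 4(b-1)$. This is the inequality of Theorem III.

\subsection{Corollary}

For $g \geq 2b$ the cover is ramified at $r = 2g+2-4b$ points, and \eqref{double} gives
$v(C) \leq 2^{2g-2b-1} + O(4^g/g)$. By Stirling's formula $\binom{r}{r/2} = O(4^g/\sqrt{g})$, so
Proposition \ref{beauville} (ii) gives $v(C) \geq 2^{2g-2b-1} - O(4^g/\sqrt{g})$. Both implied constants depend only
on $b$.

\section{Further remarks}

We close with some comments on the scope of the bounds.

\subsection{Genus $15$}
The pencil available on an arbitrary curve of genus $15$ has degree $9$. One finds
$\beta(15,9)/4^{15} = 0.241\ldots$, whereas $h_{15}/4^{15} = 0.220\ldots$, so Theorem I no longer implies \eqref{guess}.
On the other hand, Proposition \ref{bound} and the computation at the end of section 3.2 show that $v(C) < h_g$ for
every curve of genus $g \geq 13$ on which the class $N_8$ is nef.

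\subsection{Proportion of non-zero theta constants}
The inequality $v(C) \leq \beta(g,d)$ means that at least
$$ \frac{4^g}{16} \left( 10 - \frac{dg}{g+d-1} \right) + 3 \cdot 2^{g-3} $$
theta-characteristics have no section. For the curves of Theorem II with $d \leq 9$, the proportion of such
theta-characteristics is thus larger than $(10-d)/16$ in every genus. For instance, fewer than one eighth of the even
theta constants of a trigonal curve vanish. For hyperelliptic curves, by contrast, the proportion of
theta-characteristics without sections is asymptotic to $2/\sqrt{\pi g}$.

\subsection{Quadrics containing the Kummer variety}
The number $v(C)$ is the dimension of the kernel of the multiplication map
$\Sym^2 H^0(2\Theta) \ra H^0(4\Theta)$, see e.g. \cite{APS} section 3.2. So for $g \leq 14$ the Kummer variety of a
Jacobian lies on at most $h_g$ linearly independent quadrics of $\PP^{2^g-1}$, and the hyperelliptic Jacobians are the
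only ones reaching this number.

\end{document}
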